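\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A Gromov-type theorem for Hermitian locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A locally compact group $G$ is \emph{Hermitian} if all self-adjoint elements of $L^1(G)$ have real spectrum. Samei and Wiersma proved that such groups are amenable, and Omland recently proved that the finitely generated discrete ones are virtually nilpotent. We establish a structure theorem for non-discrete groups: modulo its locally elliptic radical, a compactly generated Hermitian group is a Lie group with a virtually nilpotent group of components. The only possible exceptions have as a subquotient an amenable, non-discrete, compactly generated, topologically simple, totally disconnected group, and we know of no such group. In particular, there are no exceptions among solvable groups or elementary groups. With the same proviso, a totally disconnected compactly generated Hermitian group has polynomial growth modulo its contraction groups, and the expanding and contracting subgroups of each element permute. This yields a converse to Losert's theorem for totally disconnected groups of subexponential growth. The main step is to show that invariant means on compact subgroups are supported in the locally elliptic radical.
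\end{abstract}

\maketitle

\section{Introduction}

A Banach $*$-algebra is \emph{Hermitian} if each of its self-adjoint elements has real spectrum. A locally compact group $G$ is called \emph{Hermitian} when its group algebra $L^1(G)$ is, and \emph{quasi-Hermitian} when real spectrum in $L^1(G)$ is required only of the self-adjoint elements of $C_c(G)$. Hermitian groups are the groups on which Wiener's inversion lemma holds, and describing them is an old problem in abstract harmonic analysis. Its history can be found in \cite{LP} and \cite[\S 12.6.22]{Pal}.

Three general results frame the problem. The first gives a sufficient condition.

\begin{thm}[Losert \cite{Los}]\label{T:Losert}
Compactly generated locally compact groups of polynomial growth are Hermitian.
\end{thm}

\noindent The converse fails, as the $ax+b$-group shows. The second gives a necessary condition.

\begin{thm}[Samei--Wiersma \cite{SW}]\label{T:SW}
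If $G$ is quasi-Hermitian, then $G$ is amenable, and each $f\in C_c(G)$ has the same spectrum in $L^1(G)$ as in $C^*_r(G)$.
\end{thm}

\noindent There is a wide gap between polynomial growth and amenability. For discrete groups it has just been closed (see also \cite{Jau}).

\begin{thm}[Omland \cite{Om}]\label{T:Omland}
A non-trivial discrete Hermitian group has a non-trivial finite conjugacy class. A finitely generated Hermitian group is virtually nilpotent.
\end{thm}

Our aim is to find the counterpart of Theorem \ref{T:Omland} for non-discrete groups. It cannot be read off from discrete subgroups, which need not inherit the Hermitian property. Nor can it be read off from discrete quotients, which may be very small (see Example \ref{E:small quotients}).

A locally compact group is \emph{locally elliptic} if each of its compact subsets lies in a compact subgroup. We write $\Rad(G)$ for the largest locally elliptic closed normal subgroup of $G$, and $G^\circ$ for the identity component. We abbreviate ``totally disconnected locally compact'' to t.d.l.c.

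\begin{defn}
Let $\sS$ be the class of non-discrete, compactly generated, topologically simple t.d.l.c.\ groups. A t.d.l.c.\ group is \emph{$\sS$-free} if none of its closed subgroups has a quotient in $\sS$.
\end{defn}

\noindent Discrete groups and solvable t.d.l.c.\ groups are $\sS$-free, and so are all elementary groups in the sense of Wesolek \cite{Wes}. By Theorem \ref{T:SW}, a Hermitian t.d.l.c.\ group can fail to be $\sS$-free only if $\sS$ contains an amenable group. Caprace, Reid and Willis \cite{CRW2} asked whether there is such a group, and we know of no example.

The following is our main result.

\begin{thm}\label{T:main}
Let $G$ be a compactly generated Hermitian locally compact group such that $G/G^\circ$ is $\sS$-free. Then $G/\Rad(G)$ is an amenable Lie group whose group of components is virtually nilpotent.
\end{thm}

\noindent For totally disconnected $G$, this says that $\Rad(G)$ is open and $G/\Rad(G)$ is virtually nilpotent. In this case we also obtain restrictions on the way $G$ acts on its radical. Let $G^\dagger$ be the closed subgroup generated by the contraction groups $\{x: t^nxt^{-n}\to e\}$, $t\in G$. The notation in part $(ii)$ below is that of Willis' theory and is recalled in Section \ref{S:tidy}.

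\begin{thm}\label{T:second}
Let $G$ be a compactly generated, $\sS$-free, Hermitian t.d.l.c.\ group.\\
$(i)$ The quotient $G/G^\dagger$ has polynomial growth.\\
$(ii)$ If $t\in G$ and $K$ is tidy for $t$, then $K_{--}K_{++}$ is a subgroup of $G$.
\end{thm}

\noindent Thus contraction is the only source of superpolynomial growth in these groups. In particular, none of them has intermediate growth (Corollary \ref{C:Losert converse}).

These results stop short of a full classification in two respects. We have not been able to remove the hypothesis concerning $\sS$. Moreover, our conditions are necessary ones, and we obtain an equivalence only for uniscalar groups, which include the t.d.l.c.\ groups of subexponential growth.

The proof runs as follows. Omland's argument depends on elements $g$ for which no cancellation occurs in $f*\delta_g*f$. In Section \ref{S:algebras} we put his argument in a form that applies to any Banach $*$-algebra. In a discrete group such $g$ are supplied by Neumann's covering lemma, as in \cite{FHTV}. In a non-discrete group there is a new obstacle: the conjugates of a compact open subgroup may all meet a fixed compact set not containing the identity. Section \ref{S:means} deals with this. We conjugate compact subgroups at random, according to an invariant mean, and show that they can accumulate only in $\Rad(G)$. When $\Rad(G)$ is trivial, this allows us to convert any remaining cancellation into a finite conjugacy class (Theorem \ref{T:dichotomy}). Theorem \ref{T:main} is deduced in Section \ref{S:structure}. Sections \ref{S:growth} and \ref{S:tidy} contain the two parts of Theorem \ref{T:second}. Each rests on a spectral obstruction that is valid for all quasi-Hermitian t.d.l.c.\ groups. We end by identifying exactly what is needed to dispense with $\sS$.

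\section{Preliminaries on Banach $*$-algebras and groups}\label{S:algebras}

\subsection{Definitions and basic results}

Let $\fA$ be a $*$-semisimple Banach $*$-algebra. We write $r(a)$ for the spectral radius of $a$ in $\fA$, and $\|a\|_*\leq\|a\|$ for its norm in the enveloping C$^*$-algebra. If $\fA$ is Hermitian, then
\begin{equation}\label{Eq:radius}
r(a)\leq \|a\|_*
\end{equation}
for all $a\in\fA$ (see \cite[Theorem 11.4.1]{Pal}). If $G$ is quasi-Hermitian, then \eqref{Eq:radius} holds in $L^1(G)$ for all $a\in C_c(G)$, by Theorem \ref{T:SW}. Open subgroups and quotients of Hermitian groups are Hermitian (see \cite[Theorem 12.5.18]{Pal}).

We view $L^1(G)$ as an ideal of the measure algebra and denote convolution by juxtaposition. The Haar probability measure of a compact subgroup $C$ is denoted by $p_C$. It belongs to $C_c(G)$ when $C$ is open. In a t.d.l.c.\ group, every compact subgroup lies in a compact open one. We will use the following facts, for which we refer to \cite{Plat}, \cite{Ush} and \cite[\S 2 and Theorem A]{CM}.

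\begin{itemize}
\item[(G1)] (Platonov) Local ellipticity is preserved by closed subgroups, quotients and extensions. In particular, $G/\Rad(G)$ has trivial radical. A normal subgroup of $G$ whose finitely generated subgroups are relatively compact is contained in $\Rad(G)$.
\item[(G2)] (U\v sakov) If all conjugacy classes of a locally compact group are relatively compact, then the union of its compact subgroups is a locally elliptic closed subgroup.
\item[(G3)] (Caprace--Monod) A compactly generated $\sS$-free t.d.l.c.\ group with no infinite discrete quotient is compact.
\end{itemize}

\begin{lem}\label{L:central}
Let $Z$ be a closed central subgroup of a locally compact group $H$ such that $H/Z$ is locally elliptic. Then any finitely many compact subgroups of $H$ generate a relatively compact subgroup.
\end{lem}

\begin{proof}
The given subgroups lie in a closed subgroup $H_1\supseteq Z$ with $H_1/Z$ compact. Conjugacy classes of $H_1$ are compact, so (G2) applies to $H_1$.
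\end{proof}

\subsection{Algebras without cancellation}

The hypothesis of the next proposition is a form of ultraprimeness. The perturbation of resolvents in its proof is the idea of \cite{Om}.

\begin{prop}\label{P:no cancellation}
Let $\fA$ be a $*$-semisimple Hermitian Banach $*$-algebra such that
\begin{equation}\label{Eq:no cancellation}
\sup_{\|b\|\leq 1}\|xbx\|=\|x\|^2 \qquad (x\in\fA).
\end{equation}
Then $\|x\|=\|x\|_*$ for every $x\in\fA$.
\end{prop}

\begin{proof}
By \eqref{Eq:radius}, the map $q(a)=\sum_{n\geq1}a^n$ is defined and holomorphic on the open set $\{a\in\fA:\|a\|_*<1\}$. Call $a$ \emph{bad} if it lies in this set and $M=\|q(a)\|$ satisfies
$$M\geq 17 \quad\text{and}\quad \|a\|_*+8/M<1.$$
Suppose $a$ is bad, and choose $b$ with $\|b\|\leq1$ and $\|q(a)bq(a)\|\geq\frac34M^2$. The derivative of $z\mapsto q(a+zb)$ at $0$ is $(1+q(a))b(1+q(a))$. Its norm is at least $\frac34M^2-2M-1\geq\frac12M^2$. By Cauchy's estimate on the circle $|z|=4/M$, there is $a'$ with
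$$\|a'-a\|\leq 4/M \quad\text{and}\quad M':=\|q(a')\|\geq 2M.$$
Then $\|a'\|_*+8/M'\leq\|a\|_*+8/M$, so $a'$ is bad as well. Iterating, we get a norm convergent sequence along which $\|q\|$ is unbounded. Its limit $a_\infty$ satisfies $\|a_\infty\|_*\leq\|a\|_*+8/M<1$, contradicting the continuity of $q$ at $a_\infty$.

So no element is bad, and therefore $\|q(a)\|<17$ whenever $\|a\|_*\leq\frac12$. Cauchy's estimate for $z\mapsto q(zx)$ now gives $\|x\|\leq34\|x\|_*$ for all $x$. Let $c$ be the best constant in this inequality. For $\|b\|\leq 1$ we have $\|xbx\|\leq c\|x\|_*^2$, so \eqref{Eq:no cancellation} gives $c\leq\sqrt c$. Hence $c\leq1$.
\end{proof}

\section{Invariant means on compact subgroups}\label{S:means}

We will need a finitely additive version of an invariant random compact subgroup.

\begin{defn}
An \emph{invariant family} in a t.d.l.c.\ group $G$ consists of a topological space $\Omega$ on which $G$ acts by homeomorphisms, a finite, finitely additive, $G$-invariant measure $\mu\geq 0$ on the Borel sets of $\Omega$, and compact subgroups $C_\omega\leq G$ $(\omega\in\Omega)$. We require that $C_{g\omega}=gC_\omega g^{-1}$, and that
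$$\Omega(U):=\{\omega: C_\omega\cap U\neq\emptyset\}$$
is open for each open $U\subseteq G$. The \emph{support} of the family is the set of $h\in G$ such that $\mu(\Omega(U))>0$ for every open neighbourhood $U$ of $h$.
\end{defn}

The next lemma is in the spirit of the theorem of Bader, Duchesne and L\'ecureux \cite{BDL} that amenable invariant random subgroups lie in the amenable radical. Countably additive invariant measures on compact subgroups are studied in \cite{CGGL}.

\begin{lem}\label{L:support}
If $G$ is an $\sS$-free Hermitian t.d.l.c.\ group, then the support of every invariant family in $G$ is contained in $\Rad(G)$.
\end{lem}

\begin{proof}
The support is invariant under conjugation. By (G1), it suffices to show that
$$P=\la V,h_1,\ldots,h_n\ra$$
is compact whenever $V$ is a compact open subgroup and $h_1,\ldots,h_n$ lie in the support.

The group $P$ is open, hence Hermitian, and it is compactly generated. Let $\pi:P\to Q$ be a discrete quotient. By Theorem \ref{T:Omland}, $Q$ is a finitely generated virtually nilpotent group. It is thus virtually torsion-free, and the orders of its finite subgroups are bounded by some $\beta$.

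Fix $i$ and put $U=h_i(V\cap\ker\pi)$ and $c=\mu(\Omega(U))>0$. Suppose that $x_1,\ldots,x_k\in P$ give distinct conjugates $\pi(x_jh_ix_j^{-1})$. Each set $\Omega(x_jUx_j^{-1})=x_j\Omega(U)$ has measure $c$. If $\omega$ belongs to this set, then $\pi(x_jh_ix_j^{-1})$ lies in the finite group $\pi(C_\omega\cap P)$. So each $\omega$ belongs to at most $\beta$ of these $k$ sets, and
$$kc\leq\beta\mu(\Omega).$$
Therefore $\pi(h_i)$ has finitely many conjugates. It also has finite order, since $\Omega(U)\neq\emptyset$.

By Dietzmann's lemma, a finite conjugation-invariant set of torsion elements generates a finite group. Hence $\pi(h_1),\ldots,\pi(h_n)$ lie in a finite normal subgroup $F$ of $Q$, and $Q=\pi(V)F$ is finite. So $P$ has no infinite discrete quotient, and it is compact by (G3).
\end{proof}

The following proposition replaces Neumann's covering lemma. Its proof applies Lemma \ref{L:support} to two different families.

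\begin{prop}\label{P:separation}
Let $G$ be an $\sS$-free Hermitian t.d.l.c.\ group. Suppose that $\Rad(G)=\{e\}$ and that $\{e\}$ is the only finite conjugacy class. Then for every compact set $E\subseteq G$ and every compact open subgroup $V$ there is $g\in G$ such that
\begin{equation}\label{Eq:separation}
x,y\in E \ \text{ and }\ x=gyg^{-1}\quad\Longrightarrow\quad x,y\in V.
\end{equation}
\end{prop}

\begin{proof}
The group $G$ is amenable by Theorem \ref{T:SW}. Let $m$ be any left invariant mean on $L^\infty(G)$, regarded as a finitely additive measure on the Borel sets.

The space $\Omega=G$, with left translation, the measure $m$ and the subgroups $C_g=gVg^{-1}$, is an invariant family. Its support is contained in $\{e\}$ by Lemma \ref{L:support}. Taking finite subcovers, we get
\begin{equation}\label{Eq:null}
m(\{g: gVg^{-1}\cap U\neq\emptyset\})=0
\end{equation}
for every compact open set $U$ with $e\notin U$.

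Fix a coset $cV$. For a compact open set $U\subseteq G$, put
$$A(U)=\{g: g(cV)g^{-1}\cap U\neq\emptyset\},\qquad \nu(U)=m(A(U)).$$
If $U_1$ and $U_2$ are disjoint and $g\in A(U_1)\cap A(U_2)$, then $gVg^{-1}$ meets the compact open set $U_1^{-1}U_2$, which does not contain $e$. So $A(U_1)\cap A(U_2)$ is null by \eqref{Eq:null}, and $\nu$ is additive. Moreover $\nu\leq1$, and $\nu$ is invariant under conjugation because $A(xUx^{-1})=xA(U)$. By the Riesz representation theorem, $\nu$ extends to a finite conjugation-invariant Radon measure on $G$.

We claim that $\supp\nu\subseteq\{e\}$. Let $\Omega'$ be the union of the compact subgroups of $G$. This is an open set on which $G$ acts by conjugation. Let $\check\nu$ be the image of $\nu$ under inversion. Then $\Omega'$, with the restriction of $\check\nu*\nu$ and the subgroups $C_\omega=\overline{\la\omega\ra}$, is an invariant family. Suppose that $x,y\in\supp\nu$ and that $h=x^{-1}y\in V$. For each open $U\ni h$, the set $\Omega'(U)$ contains $U\cap V$, which has positive measure for $\check\nu*\nu$. So $h=e$ by Lemma \ref{L:support}. Consequently $\nu(\{x\})=\nu(xV)>0$ for every $x\in\supp\nu$. Since $\nu$ is finite and conjugation-invariant, such an $x$ has finitely many conjugates. This proves the claim.

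Enlarging $E$, we may assume that it is a finite union of left cosets of $V$. Applying the claim to each of these cosets, with $U=E\setminus V$, we see that
$$B=\{g: gEg^{-1}\cap(E\setminus V)\neq\emptyset\}$$
is null for every left invariant mean. Now take $m$ to be two-sided invariant. Its image under inversion is also left invariant, so $m(B)=m(B^{-1})=0$. Any $g\notin B\cup B^{-1}$ satisfies \eqref{Eq:separation}.
\end{proof}

We arrive at the main result of this section. It does not require compact generation.

\begin{thm}\label{T:dichotomy}
A non-trivial $\sS$-free Hermitian t.d.l.c.\ group has either a non-trivial locally elliptic radical or a non-trivial finite conjugacy class.
\end{thm}

\begin{proof}
Suppose that $G$ has neither. By Theorem \ref{T:Omland}, $G$ is not discrete. Let $f\in C_c(G)$ be bi-invariant under a compact open subgroup $V$, and let $F$ be its support. Choose $g$ as in Proposition \ref{P:separation} for $E=F^{-1}F\cup FF^{-1}$.

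The value $(f\delta_gf)(z)$ is the integral over $x$ of $f(x)f(y)$, where $y$ is determined by $xgy=z$. If $xgy=x'gy'$ with $x,y,x',y'\in F$, then $x^{-1}x'=g(yy'^{-1})g^{-1}$. So $x'\in xV$ and $y\in Vy'$ by \eqref{Eq:separation}, and $f(x)f(y)=f(x')f(y')$. The integrand therefore takes at most one non-zero value, and $|f\delta_gf|=|f|\delta_g|f|$. Hence the element $b=p_V\delta_g\in L^1(G)$, of norm one, satisfies
$$\|fbf\|_1=\|f\delta_gf\|_1=\|f\|_1^2.$$
Such functions $f$ are dense, so $L^1(G)$ satisfies \eqref{Eq:no cancellation}. By Proposition \ref{P:no cancellation}, its norm is a C$^*$-norm.

Since $G$ is not discrete, it has compact open subgroups $V'\leq V$ with $k=[V:V']\geq3$. The projection $p_{V'}-p_V$ has $L^1$-norm $2-2/k>1$, a contradiction.
\end{proof}

\section{The structure of compactly generated Hermitian groups}\label{S:structure}

Repeated use of Theorem \ref{T:dichotomy} produces a transfinite series in which the two alternatives may alternate. For compactly generated groups we can avoid this by applying the theorem once, to a suitably chosen quotient.

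\begin{thm}\label{T:td}
If $G$ is a compactly generated, $\sS$-free, Hermitian t.d.l.c.\ group, then $\Rad(G)$ is open and $G/\Rad(G)$ is virtually nilpotent.
\end{thm}

\begin{proof}
The hypotheses pass to quotients, so we may assume $\Rad(G)=\{e\}$. By Theorem \ref{T:Omland}, it is enough to show that $G$ is discrete. Let $D$ be the intersection of the open normal subgroups of $G$. We claim that any compact subgroups $W_1,\ldots,W_n$ of $D$ generate a relatively compact subgroup $P$.

Suppose otherwise, and put $X=W_1\cup\cdots\cup W_n$. Let $\mathcal M$ be the set of closed normal subgroups $M$ of $G$ such that the image of $P$ in $G/M$ is not relatively compact. It contains $\{e\}$. Let $(M_i)$ be a chain in $\mathcal M$ and let $M$ be the closure of its union. If $M\notin\mathcal M$, then $P$ lies in an open subgroup $O\supseteq M$ with $O/M$ compact. Choose a compact open subgroup $V\leq O$ and a finite set $F\ni e$ with $O=FVM$. Since $V$ is open, $O=\bigcup_iFVM_i$. So the compact set $XFV$ lies in one of the open sets $FVM_i$. Then $X\cdot FVM_i\subseteq FVM_i$, whence $P\subseteq FVM_i$, contrary to $M_i\in\mathcal M$. By Zorn's lemma, $\mathcal M$ has a maximal element $M$.

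Write $\bar G=G/M$ and let $\bar P$ be the image of $P$. Then $\bar P$ is not relatively compact, but it becomes so modulo any non-trivial closed normal subgroup of $\bar G$. If $\Rad(\bar G)$ were non-trivial, then $\bar P$ would lie in a locally elliptic closed subgroup by (G1). This is impossible, as $\bar P$ is generated by a compact set. Thus $\Rad(\bar G)=\{e\}$, and $\bar G$ has a non-trivial finite conjugacy class by Theorem \ref{T:dichotomy}.

Let $Y$ be the closed subgroup generated by this class and let $C$ be its centralizer. Then $C$ is an open normal subgroup of finite index in $\bar G$. It contains the image of $D$, and hence $\bar P$. The group $Y$ is infinite because $\Rad(\bar G)=\{e\}$. So $Z=Y\cap C$ is a non-trivial closed normal subgroup of $\bar G$, and it is central in $C$. Thus $\bar P$ lies in a closed subgroup $H$ with $Z\leq H\leq C$ and $H/Z$ compact. By Lemma \ref{L:central}, $\bar P$ is relatively compact. This contradiction proves the claim.

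Let $K$ be a compact open subgroup of $G$. By the claim and (G1), the conjugates of $K\cap D$ generate a subgroup of $\Rad(G)$. Hence $K\cap D=\{e\}$. We finish as in \cite[Corollary 4.1]{CM}. Let $S$ be a compact symmetric generating set of $G$. The subgroup $K'=K\cap\bigcap_{s\in S}s^{-1}Ks$ is open. The compact set $K\setminus K'$ misses $D$, so it misses some open normal subgroup $N$. Then $N\cap K\subseteq K'$, so $s(N\cap K)s^{-1}\subseteq N\cap K$ for all $s\in S$. Thus $N\cap K$ is a compact open normal subgroup. It must be trivial, and $G$ is discrete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may again assume $\Rad(G)=\{e\}$. Let $N$ be the preimage in $G$ of $\Rad(G/G^\circ)$. It is open by Theorem \ref{T:td}. Choose an open subgroup $O\leq N$ with $O/G^\circ$ compact. By the Gleason--Yamabe theorem, $O$ has a compact normal subgroup $W$ such that $O/W$ is a Lie group. The group $O/WG^\circ$ is both Lie and totally disconnected, so $WG^\circ$ is open. Furthermore,
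$$[W,G^\circ]\subseteq W\cap G^\circ\subseteq\Rad(G^\circ)\subseteq\Rad(G)=\{e\}.$$
So $W$ lies in the centralizer $C$ of $G^\circ$ in $N$, which is a closed normal subgroup of $G$.

The subgroup $CG^\circ$ is open and $C$ is $\sigma$-compact. Hence $C/(C\cap G^\circ)$ is topologically isomorphic to $CG^\circ/G^\circ$, which is locally elliptic. As $C\cap G^\circ$ is central in $C$, Lemma \ref{L:central} shows that any finitely many conjugates of $W$ generate a relatively compact subgroup. So $W\subseteq\Rad(G)=\{e\}$ by (G1), and $G$ is a Lie group. It is amenable by Theorem \ref{T:SW}, and $G/G^\circ$ is virtually nilpotent by Theorem \ref{T:Omland}.
\end{proof}

Every locally compact group is the directed union of its compactly generated open subgroups. So the amenability in Theorem \ref{T:SW} is of an elementary kind.

\begin{cor}
A Hermitian locally compact group $G$ with $\sS$-free $G/G^\circ$ is a directed union of open subgroups, each of which is (locally elliptic)-by-(connected amenable Lie)-by-(discrete virtually nilpotent).
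\end{cor}

\begin{exm}\label{E:small quotients}
Let $\zeta=e^{\pi i/3}$, and consider the compactly generated solvable t.d.l.c.\ group
$$G=\Big(\bigoplus_{\Z}\Z[\zeta]\rtimes\prod_{\Z}\la\zeta\ra\Big)\rtimes\Z.$$
Here the compact open subgroup $\prod_\Z\la\zeta\ra$ acts coordinatewise and $\Z$ acts by shifts. An open normal subgroup contains one of the factors $\la\zeta\ra$, hence their whole product. Since $1-\zeta$ is a unit, it then contains $\bigoplus_\Z\Z[\zeta]$. So all discrete quotients of $G$ are cyclic. But $\Rad(G)$ is not open, and $G$ is therefore not Hermitian.
\end{exm}

\section{Growth of Hermitian groups}\label{S:growth}

Milnor \cite{Mil} observed that, in a discrete group of subexponential growth, the conjugates of one element by the powers of another generate a finitely generated group. We prove a spectral version of this for t.d.l.c.\ groups. For discrete groups it follows from Jenkins' theorem on free subsemigroups (see \cite{Jenk} and \cite[\S 4]{SW}). In general, distinct words can have overlapping supports, and we control the resulting cancellation with random phases.

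\begin{lem}\label{L:Milnor}
Let $G$ be a quasi-Hermitian t.d.l.c.\ group and $\chi:G\to\Z$ a continuous homomorphism. Suppose that $\chi(t)=1$ and that $t$ normalizes a compact open subgroup $K$. If $a\in\ker\chi$ and $a_i=t^iat^{-i}$, then $\la K,a_i: i\in\Z\ra$ is compactly generated.
\end{lem}

\begin{proof}
Put $Q_j=\la K,a_i: i\leq j\ra$. It suffices to show that $a_0\in Q_{-1}$. Indeed, this and the same statement for $t^{-1}$ give an $l$ such that $a_0$ lies in both $\la K,a_{-l},\ldots,a_{-1}\ra$ and $\la K,a_1,\ldots,a_l\ra$. The latter group then contains every $a_i$.

Assume instead that $a_0\notin Q_{-1}$, so that $a_j\notin Q_{j-1}$ for all $j$. Let $d=|KaK/K|$ and $d'=|Ka^{-1}K/K|$. Fix $n\geq1$, and for $z\in\T^n$ set
$$f_z=\sum_{j=1}^nz_j\,\delta_{t^j}\,p_K\delta_ap_K\in C_c(G).$$
By a \emph{path} we mean a sequence $K=x_0,x_1,\ldots,x_k$ in $G/K$ such that $x_{l-1}^{-1}x_l= t^{j_l}KaK$ for some $j_1,\ldots,j_k\in\{1,\ldots,n\}$. There are $(nd)^k$ paths of length $k$. Expanding the convolution power gives
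$$\|f_z^k\|_1=d^{-k}\sum_{x\in G/K}|P_x(z)|,$$
where $P_x$ is the sum of the monomials $z_{j_1}\cdots z_{j_k}$ over the paths of length $k$ that end at $x$.

We count these paths. Along a path put $i_l=j_1+\cdots+j_l=\chi(x_l)$. For $l\geq1$ we have
\begin{equation}\label{Eq:levels}
x_lt^{-i_l}\subseteq Ka_{i_1}K\cdots Ka_{i_l}K\subseteq Q_{i_l}\setminus Q_{i_l-1}.
\end{equation}
Given $x_l$ with $l\geq2$, there are at most $d'$ possibilities for the coset $y=x_{l-1}t^{j_l}$. By \eqref{Eq:levels}, the set $yt^{-i_l}=x_{l-1}t^{-i_{l-1}}$ determines $i_{l-1}$, and hence $x_{l-1}$. So at most $(d')^k$ paths end at a given $x$, and the number $M$ of non-zero polynomials $P_x$ is at least $(nd/d')^k$.

A non-zero polynomial $P$ with integer coefficients satisfies $\int_{\T^n}\log|P|\,dz\geq0$, by Jensen's formula in each variable. The inequality between the arithmetic and geometric means therefore yields
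$$\int_{\T^n}\frac1k\log\|f_z^k\|_1\,dz\geq\frac1k\log(d^{-k}M)\geq\log\frac n{d'}.$$
The integrands are at most $\log n$. Letting $k\to\infty$, we obtain from Fatou's lemma that
\begin{equation}\label{Eq:lower}
\int_{\T^n}\log r(f_z)\,dz\geq\log\frac n{d'}.
\end{equation}

For an upper bound, let $\phi_z(w)=\sum_jz_jw^j$. By \eqref{Eq:radius} we have $r(f_z)\leq\sup_{\T}|\phi_z|$. Since $\phi_z^2$ has fewer than $2n$ non-zero coefficients, the Cauchy--Schwarz inequality gives
$$\int_{\T^n}r(f_z)^4\,dz\leq2n\int_{\T^n}\int_\T|\phi_z(w)|^4\,dw\,dz\leq4n^3.$$
By concavity of the logarithm and \eqref{Eq:lower}, $(n/d')^4\leq4n^3$. This is false for large $n$.
\end{proof}

A t.d.l.c.\ group is \emph{uniscalar} if each of its elements normalizes some compact open subgroup. This property passes to open subgroups.

\begin{prop}\label{P:uniscalar}
If $G$ is a compactly generated, $\sS$-free, uniscalar, Hermitian t.d.l.c.\ group, then $\Rad(G)$ is compact and $G$ has polynomial growth.
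\end{prop}

\begin{proof}
By Theorem \ref{T:td}, there are open subgroups
$$\Rad(G)=G_k\lhd\cdots\lhd G_1\lhd G_0\leq G$$
such that $G_0$ has finite index and $G_j/G_{j+1}\cong\Z$. Suppose that $G_j$ is compactly generated. Let $t\in G_j$ map to a generator of $G_j/G_{j+1}$, and let $K\leq G_j$ be a compact open subgroup normalized by $t$. Then $K\leq G_{j+1}$, and $G_j$ is generated by $K$, $t$ and a finite set $F\subseteq G_{j+1}$. So $G_{j+1}$ is generated by $K$ and the sets $t^iFt^{-i}$, and it is compactly generated by Lemma \ref{L:Milnor}. By induction, $\Rad(G)$ is compactly generated, hence compact. As $G/\Rad(G)$ is virtually nilpotent, $G$ has polynomial growth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:second}$(i)$]
All contraction groups in $G/G^\dagger$ are trivial (see \cite{CRW1}), and a t.d.l.c.\ group with this property is uniscalar (see \cite{BW} and \cite{Jaw}). Apply Proposition \ref{P:uniscalar}.
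\end{proof}

\begin{cor}\label{C:Losert converse}
The following are equivalent for a compactly generated $\sS$-free t.d.l.c.\ group $G$.\\
$(i)$ $G$ has polynomial growth;\\
$(ii)$ $G$ is Hermitian and has subexponential growth;\\
$(iii)$ $G$ is Hermitian and uniscalar.
\end{cor}

\begin{proof}
Theorem \ref{T:Losert} gives $(i)\Longrightarrow(ii)$, and Proposition \ref{P:uniscalar} gives $(iii)\Longrightarrow(i)$. For each $t\in G$ there is a compact open subgroup $K$, namely a tidy one, such that $|Kt^{\pm n}K/K|=|Kt^{\pm1}K/K|^n$ for all $n\geq1$ (see \cite{Wil}). Subexponential growth forces these numbers to equal $1$, and then $t$ normalizes $K$. So $(ii)\Longrightarrow(iii)$.
\end{proof}

\section{Expanding and contracting subgroups}\label{S:tidy}

We first recall some facts from \cite{Wil}. Let $\alpha$ be an automorphism of a t.d.l.c.\ group and let $K$ be a compact open subgroup. Put
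$$K_\pm=\bigcap_{n\geq0}\alpha^{\pm n}(K),\qquad K_{\pm\pm}=\bigcup_{n\geq0}\alpha^{\pm n}(K_\pm),\qquad K^{(m)}=\bigcap_{|n|\leq m}\alpha^n(K).$$
The subgroups $K_{++}$ and $K_{--}$ are $\alpha$-invariant, and the groups $K^{(m)}$ decrease to $K_0=K_+\cap K_-$. One calls $K$ \emph{tidy} if $K=K_-K_+$ and $K_{++}$, $K_{--}$ are closed. Tidy subgroups always exist. If $K$ is tidy, then by \cite[Lemma 9]{Wil}
\begin{equation}\label{Eq:tidy}
x\in K\ \text{ and }\ \{\alpha^n(x)\}_{n\geq0}\text{ is relatively compact}\quad\Longrightarrow\quad x\in K_-.
\end{equation}
The equality $K=K_-K_+$ alone gives $K^{(m)}=\alpha^m(K_-)\alpha^{-m}(K_+)$. By induction it also gives
\begin{equation}\label{Eq:products}
K^{(m)}\alpha^{n_1}(K^{(m)})\cdots\alpha^{n_k}(K^{(m)})=\alpha^m(K_-)\,\alpha^{n_k-m}(K_+)
\end{equation}
for $0\leq n_1\leq\cdots\leq n_k$. For a group element $t$, these notions refer to $\alpha(x)=txt^{-1}$.

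\begin{thm}\label{T:tidy}
Let $G$ be a quasi-Hermitian t.d.l.c.\ group and let $K$ be tidy for $t\in G$. If $P=\la\alpha^n(K):n\in\Z\ra$ is locally elliptic, then $P=K_{--}K_{++}$.
\end{thm}

The proof uses one analytic lemma and one group-theoretic lemma.

\begin{lem}\label{L:contraction}
Let $W$ be a compact open subgroup of a t.d.l.c.\ group $G$, let $t\in G$, and put $T=p_W\delta_tp_W$. Let $\mu$ be a probability measure on a compact subgroup $L$ of $\la\alpha^j(W):j\in\Z\ra$. Then there is $\varepsilon>0$ such that
$$f=(1+\varepsilon)T^{2n}-\varepsilon\,T^n\mu T^n$$
satisfies $\|f\|_*\leq1$ for all large $n$.
\end{lem}

\begin{proof}
By compactness, there is $l\geq1$ such that each element of $L$ is a product of $l$ elements of $\bigcup_{|j|\leq l}\alpha^j(W)$. Let $n\geq l$, let $\pi$ be a unitary representation of $G$, and let $\xi,\eta$ be unit vectors. Put $c=|\la\pi(T^{2n})\xi,\eta\ra|$.

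Let $E_j$ be the projection onto the vectors fixed by $\alpha^j(W)$, and set $\xi_j=E_jE_{j+1}\cdots E_n\pi(t^n)\xi$ for $|j|\leq n$. Then $\xi_0=\pi(T^n)\xi$ and $\|\xi_{-n}\|=\|\pi(T^{2n})\xi\|\geq c$. By Pythagoras' theorem,
$$\sum_{j=-n}^{n-1}\|\xi_{j+1}-\xi_j\|^2\leq1-c^2\leq2(1-c).$$
So $\|\xi_j-\xi_0\|^2\leq2l(1-c)$ for $|j|\leq l$. Since $\alpha^j(W)$ fixes $\xi_j$, each element of $L$ moves $\xi_0$ by at most $2l\sqrt{2l(1-c)}$. Hence
$$\|(1-\pi(p_L))\pi(T^n)\xi\|^2\leq8l^3(1-c).$$
Replacing $t$ by $t^{-1}$, we get the same bound for $\pi(T^n)^*\eta$. The measure $\delta_e-\mu$ has norm at most $2$ and is annihilated by $p_L$ on both sides. Therefore
$$|\la\pi(f)\xi,\eta\ra|\leq c+16\varepsilon l^3(1-c),$$
and we may take $\varepsilon=1/(16l^3)$.
\end{proof}

Given $\alpha$ and $K$, we call an element $a$ a \emph{defect} if, for some $m$ and all large $n$, no product
\begin{equation}\label{Eq:word}
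b_0\,\alpha^n(b_1)\cdots\alpha^{kn}(b_k),\qquad b_i\in K^{(m)}\cup K^{(m)}aK^{(m)},
\end{equation}
with at least one $b_i$ in $K^{(m)}aK^{(m)}$ belongs to $K_{--}K_{++}$. Taking inverses shows that $a$ is a defect for $\alpha$ exactly when $a^{-1}$ is a defect for $\alpha^{-1}$.

\begin{lem}\label{L:defect}
Let $\alpha$ be an automorphism of a locally elliptic t.d.l.c.\ group $R$. Let $K=K_-K_+$ be a compact open subgroup containing every compact subgroup $C$ with $\alpha(C)=C$. If $R\neq K_{--}K_{++}$, then $R$ contains a defect.
\end{lem}

\begin{proof}
Put $s_\pm=[\alpha^{\pm1}(K_\pm):K_\pm]$. We argue by induction on $s_+s_-$.

Choose a compact open subgroup $L\supseteq K$ that is not contained in $K_{--}K_{++}$. We may replace $R$ by $\la\alpha^i(L):i\in\Z\ra$. This group is not contained in $K$, so it is not compact, and hence not compactly generated. As at the start of the proof of Lemma \ref{L:Milnor}, it follows that $\la\alpha^i(L):i\leq0\ra$ and $\la\alpha^i(L):i\geq0\ra$ cannot both equal $R$. After replacing $\alpha$ by $\alpha^{-1}$ if necessary, the open subgroups
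$$Q_j=\la\alpha^i(L):i\leq j\ra\qquad(j\in\Z)$$
are proper. Their union is $R$, and each of them contains $K_{--}$.

\emph{Case 1: $R\neq Q_0K_{++}$.} The set $Y=Q_0K_{++}$ is closed, being a union of cosets of $Q_0$, and $K_0YK_0=Y$. Pick $a\notin Y$. By compactness, $K^{(m)}aK^{(m)}$ misses $Y$ for some $m$, and it lies in $Q_n$ for all large $n$. Consider a product \eqref{Eq:word}, and let $b_j$ be its last letter in $K^{(m)}aK^{(m)}$. Apply $\alpha^{-jn}$ to the product. The factors before $b_j$ now lie in $Q_0$, so by \eqref{Eq:products} the result lies in $Q_0K^{(m)}aK^{(m)}K_{++}$. This set is disjoint from $Y\supseteq K_{--}K_{++}$. So $a$ is a defect.

\emph{Case 2: $R=Q_0K_{++}$.} Then $R=Q_jK_{++}$ for all $j$. Let $R'=\bigcap_jQ_j$, a closed $\alpha$-invariant subgroup containing $K_{--}$. We first show that
\begin{equation}\label{Eq:R'}
R=R'K_{++}.
\end{equation}
For $j\geq0$ put $A_j=K_+\cap Q_{-j}$ and $d_j=[A_j:A_{j+1}]$. Then $d_j$ is the size of the orbit of the trivial coset in $Q_{-1}\backslash Q_0$ under $\alpha^j(A_j)=\alpha^j(K_+)\cap Q_0$. These groups increase to $K_{++}\cap Q_0$, which is transitive on $Q_{-1}\backslash Q_0$. So $d_j$ increases to $[Q_0:Q_{-1}]$. The limit is finite, because $A_j\supseteq\alpha^{-j}(K_+)$ gives $d_0\cdots d_{j-1}\leq s_+^j$. Thus there is $i$ such that $Q_{-j}=Q_{-j-1}A_j$ for all $j\geq i$. It follows that $Q_{-i}=Q_{-j}A_i$ for all $j\geq i$, and then $Q_{-i}=R'A_i$ by compactness of $A_i$. This proves \eqref{Eq:R'}.

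Let $K'=K\cap R'$. Then $K'_-=K_-$, $K'_+=K_+\cap R'$ and $K'=K'_-K'_+$. By \eqref{Eq:R'}, $R'\neq K'_{--}K'_{++}$. Moreover $[\alpha(K'_+):K'_+]<s_+$. Indeed, equality would give $\alpha(K_+)\subseteq R'K_+$, hence $K_+\subseteq R'\alpha^{-j}(K_+)\subseteq Q_{-j}$ for all $j\geq 0$. We would then have $K_{++}\subseteq R'$ and $R=R'$, although $Q_0$ is proper. So the induction hypothesis applies, and there is a defect $a\in R'$ with respect to $K'$, with some parameter $m$.

It remains to check that $a$ is a defect with respect to $K$. Choose $l\geq m$ with $K^{(l)}aK^{(l)}\subseteq K_0aK^{(m)}$, and let $n\geq l$ be large. Let $w$ be a product \eqref{Eq:word} formed with $K^{(l)}$. We claim that
$$w=w'\alpha^{kn}(u),\qquad u\in\alpha^{-m}(K_+),$$
where $w'$ is a product \eqref{Eq:word} formed with $K'^{(m)}$ in which $a$ occurs in the same places. This follows by induction on $k$. When a letter $b$ is appended, $\alpha^{-n}(u)$ lies in $K^{(l)}$. According to the type of $b$, the element $\alpha^{-n}(u)b$ therefore lies in
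$$\alpha^m(K_-)\cdot\alpha^{-m}(K_+)\quad\text{or in}\quad K_0\,a\,\alpha^m(K_-)\cdot\alpha^{-m}(K_+).$$
Since $K_0\subseteq\alpha^m(K_-)\subseteq K'^{(m)}$, this supplies the next letter of $w'$ and the new $u$. Finally, $w\in K_{--}K_{++}$ implies $w'\in K_{--}K_{++}\cap R'=K'_{--}K'_{++}$. This is impossible if $a$ occurs in $w'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tidy}]
For each $m$, the groups $\alpha^j(K^{(m)})$ generate a group containing $K_{--}$ and $K_{++}$, so they generate $P$. Thus Lemma \ref{L:contraction} applies to any open $W$ with $K_0\leq W\leq K$ and any compact $L\leq P$. By \eqref{Eq:radius}, the resulting function $f\in C_c(G)$ has $r(f)\leq1$.

We first show that a compact subgroup $C\leq P$ with $\alpha(C)=C$ lies in $K$. Suppose that $c\in C\setminus K$. As $P$ is locally elliptic, we may enlarge $C$ to contain $K_0$. Let $V=\bigcap_{x\in C}xKx^{-1}$, and apply Lemma \ref{L:contraction} with $W=K_0V$ and $\mu=p_C$. Since $WC=VC$ is a group, $p_C$ commutes with $p_W$, and hence with $T$. So, writing $N=2nk$, we have
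$$f^k=p_CT^N+(1+\varepsilon)^k(\delta_e-p_C)T^N.$$
By \eqref{Eq:products}, the probability measure $T^N$ is carried by $K_-K_{++}t^N$. This set is disjoint from its left translate by $c$. Otherwise some $y\in K_-cK_-$ would lie in $K_{++}$. The forward orbit of $y$ is relatively compact, so \eqref{Eq:tidy}, applied to some $\alpha^{-j}(y)\in K_+$, would give $y\in K_0$ and $c\in K$. Consequently
$$2=\|(\delta_e-\delta_c)T^N\|_1=\|(\delta_e-\delta_c)(\delta_e-p_C)T^N\|_1\leq2\|(\delta_e-p_C)T^N\|_1.$$
Hence $\|f^k\|_1\geq(1+\varepsilon)^k-1$, contradicting $r(f)\leq1$.

Now suppose that $P\neq K_{--}K_{++}$. By Lemma \ref{L:defect}, there is a defect $a\in P$, with some parameter $m$. Apply Lemma \ref{L:contraction} with $W=K^{(m)}$, $\mu=\delta_a$ and $n$ large. By \eqref{Eq:products}, $T^n$ is carried by $Wt^nW$. In the expansion of $f^k$, the term $(1+\varepsilon)^kT^{2nk}$ is carried by $K_{--}K_{++}t^{2nk}$. All other terms vanish on this set because $a$ is a defect. So $\|f^k\|_1\geq(1+\varepsilon)^k$, again a contradiction.
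\end{proof}

\begin{proof}[Proof of Theorem \ref{T:second}$(ii)$]
By Theorem \ref{T:td}, the images of $K_+$ and $K_-$ in $G/\Rad(G)$ are finite. They are mapped into themselves by $\alpha^{-1}$ and $\alpha$ respectively, so they are $\alpha$-invariant. Thus $P$ has the same finite image as $K$, and it is locally elliptic by (G1). Now apply Theorem \ref{T:tidy}.
\end{proof}

\begin{exm}
Let $H$ be the Heisenberg group over a non-archimedean local field with uniformizer $\varpi$. Let $G=H\rtimes\la t\ra$, where $t$ acts by $(x,y,z)\mapsto(\varpi x,\varpi^{-1}y,z)$. Then $\Rad(G)=G^\dagger=H$, so $G$ satisfies the conclusions of Theorems \ref{T:main} and \ref{T:second}$(i)$. The group $K$ of integral points is tidy for $t$. The set $K_{--}K_{++}$ meets the centre of $H$ in a compact set, but it generates $H$. So $G$ is not quasi-Hermitian. This is the analogue of Poguntke's non-Hermitian solvable Lie group (see \cite{LP}), which is the example behind Theorem \ref{T:tidy}.
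\end{exm}

We close with the question left open by our method. The class $\sS$ entered the proofs only in the last line of Lemma \ref{L:support}, where (G3) was applied to a Hermitian group. Conversely, a non-compact compactly generated group that satisfies the conclusion of Theorem \ref{T:td} has an infinite discrete quotient. This gives the following.

\begin{prop}
The hypothesis concerning $\sS$ can be omitted from Theorems \ref{T:main} and \ref{T:second} if and only if every non-compact, compactly generated, Hermitian t.d.l.c.\ group has an infinite discrete quotient.
\end{prop}

\end{document}
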